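# The Jaeger embedding over arbitrary rings and surfaces, and its image

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaz and Wagner proved that Jaeger's state sum embeds the BMW algebra in the HOMFLYPT skein algebra of a rectangle, over the field $\mathbb C(a,q)$. We prove that it gives a split embedding over every commutative ring, on every compact oriented surface other than the sphere, with any set of boundary points. The HOMFLYPT skein algebra of a surface is a free module over the embedded Kauffman skein algebra. In the original BMW setting we also determine the image, by explicit linear equations valid over every ring.

## 1. Introduction

### 1.1. Skein modules

Let $R$ be a commutative ring and $z\in R$. Let $\Sigma$ be a compact connected oriented surface and $P\subset\partial\Sigma$ a finite set. A *diagram* is a tangle diagram on $\Sigma$ with endpoint set $P$, perpendicular to the boundary. The empty diagram is allowed when $P=\emptyset$. At a crossing, orient the strands so that the crossing is positive. Its oriented smoothing is then the *$A$-smoothing*, and the other is the *$B$-smoothing*.

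Let $r\in R^\times$ and $\delta\in R$ satisfy $z(\delta-1)=r-r^{-1}$. The **Kauffman skein module** $K_{r,\delta}(\Sigma,P)$ is spanned by unoriented diagrams, modulo isotopy, the Reidemeister moves R2 and R3, and
$$D-D^{\times}=z(D_A-D_B),\qquad \text{curl of sign }e=r^e,\qquad \text{trivial circle}=\delta .$$
Here $D^\times$ is $D$ with one crossing switched, and $D_A,D_B$ are the smoothings of that crossing of $D$.

Let $a,t\in R^\times$ and $d\in R$ satisfy $zd=a-a^{-1}$. The **HOMFLYPT skein module** $H_{a,d,t}(\Sigma,P)$ is spanned by oriented diagrams, with all orientations at $P$ allowed, modulo isotopy, R2, R3, and
$$D_+-D_-=zD_0,\qquad \text{curl of sign }e=a^et^{\eta},\qquad \text{trivial circle}=d\,t^{\eta}.$$
Here $\eta=1$ for a counterclockwise loop and $\eta=-1$ for a clockwise loop.

For $t=1$ this is the usual framed HOMFLYPT skein module. If $\Sigma$ has boundary or is a torus, then $t$ is only a normalisation: $D\mapsto t^{\operatorname{rot}D}D$ identifies $H_{a,d,t}$ with $H_{a,d,1}$, where $\operatorname{rot}$ is the rotation number relative to a nowhere-zero vector field. Other closed surfaces have no such field, and there we keep $t$ as a twisting parameter.

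We omit $P$ when it is empty. The modules are then algebras, with $xy$ meaning $x$ stacked above $y$.

### 1.2. Previous results

Jaeger's formula [Ka] expands the Kauffman polynomial of a link as a sum of HOMFLYPT polynomials. Variants for graphs and other branching rules appear in [W, V, CR].

For a rectangle with $n$ points on its top and $n$ on its bottom, $K$ is the BMW algebra $\mathrm{BMW}_n$, and $H$ is a renormalisation of the algebra $\mathrm{Skein}_n$ of [VW]. Vaz and Wagner [VW, Theorem 1] proved that Jaeger's formula defines an injective homomorphism $\mathrm{BMW}_n\to\mathrm{Skein}_n$ over $\mathbb C(a,q)$. This does not by itself imply injectivity after specialising the parameters, and it does not identify the image.

The only other case I know of concerns links on the torus, over a field of rational functions. There, comparing the presentations in [MPS] and [MS] gives an embedding $D_{\mathbf x}\mapsto P_{\mathbf x}+P_{-\mathbf x}$.

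A different formula of Jaeger, the composition product [J], relates HOMFLYPT polynomials to one another. It was extended to framed surfaces by Turaev [T], and to tangles by Gómez García [G].

### 1.3. New results

**Theorem A.** *Let $a,q\in R^\times$ and $d\in R$ satisfy $(q-q^{-1})d=a-a^{-1}$. Put*
$$z=q-q^{-1},\qquad t=q/a,\qquad r=a^2/q,\qquad \delta=d(t+t^{-1}).$$
*Jaeger's state sum defines linear maps*
$$J:K_{r,\delta}(\Sigma,P)\longrightarrow H_{a,d,t}(\Sigma,P)$$
*compatible with gluing, stacking and orientation-preserving diffeomorphisms. If $\Sigma\ne S^2$, then:*

1. *$J$ is injective and its cokernel is a free $R$-module.*
2. *$H_{a,d,t}(\Sigma)$ is free as a left module and as a right module over $K_{r,\delta}(\Sigma)$, on a basis containing $1$.*

For rectangles, this extends the theorem of Vaz and Wagner to all specialisations. These include $a=q^N$, roots of unity, positive characteristic and the Brauer case $z=0$. For annuli, it gives a faithful functor from the annular Kauffman category to the additive envelope of the annular HOMFLYPT category.

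The sphere must be excluded. Its equator bounds a disc on both sides, so $d(t-t^{-1})\emptyset=0$ in $H(S^2)$. Over $\mathbb Q(a,q)$ we therefore have $J(\emptyset)=0$, whereas the Kauffman polynomial shows that $\emptyset\neq0$ in $K(S^2)$.

**Theorem B.** *In Theorem A, let $\Sigma$ be a disc. For distinct $i,j\in P$, let $\partial_{ij}$ be the operator of §6, which removes a strand running from $i$ to $j$. Then*
$$\operatorname{im}J=\{h:\ \partial_{ij}h=\partial_{ji}h\ \text{ for all } i\ne j\}.$$

Thus the BMW algebra can be defined entirely within HOMFLYPT skein theory.

Theorem A is a special case of the following result.

**Theorem C.** *Let $z,d,\delta_0\in R$ and $a,t\in R^\times$. Put $r_0=(at)^{-1}$, and assume $zd=a-a^{-1}$ and $z(\delta_0-1)=r_0-r_0^{-1}$. Put $r=a/t$ and $\delta=\delta_0+d(t+t^{-1})$. For $\Sigma\neq S^2$, the state sum of §2 is a split injection*
$$\widetilde J:K_{r,\delta}(\Sigma,P)\longrightarrow\bigoplus_{Q\subset P}H_{a,d,t}(\Sigma,P\setminus Q)\otimes K_{r_0,\delta_0}(\Sigma,Q),$$
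*and it is an algebra homomorphism when $P=\emptyset$.*

*More precisely, let $\varphi:K_{r_0,\delta_0}(\Sigma)\to R$ be any linear map with $\varphi(\emptyset)=1$. Let $J_\varphi$ be the $Q=\emptyset$ component of $\widetilde J$, followed by $\mathrm{id}\otimes\varphi$. Then $J_\varphi$ is injective with free cokernel. If $\varphi$ is multiplicative, then $J_\varphi$ makes $H_{a,d,t}(\Sigma)$ a free left and right $K_{r,\delta}(\Sigma)$-module, on a basis containing $1$.*

Three choices of parameters are of interest.

- Take $r_0=q^{-1}$ and $\delta_0=0$, and let $\varphi$ vanish on nonempty diagrams. This gives Theorem A.
- Take $r_0=\delta_0=1$, and let $\varphi=1$ on all diagrams. This gives an odd orthogonal version, with $r=a^2$.
- Take $t=1$ and $\delta_0=1-d$. This gives a split algebra embedding involving only the usual, untwisted skein algebras, also for closed surfaces of higher genus:
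$$K_{a,1+d}(\Sigma)\hookrightarrow H_{a,d,1}(\Sigma)\otimes K_{a^{-1},1-d}(\Sigma).$$

The proofs show that the state sum is triangular with respect to geodesic length, in suitable bases. For links, bases are due to Przytycki [P] in the untwisted HOMFLYPT case, and to Lieberum [L] in the Kauffman case for surfaces with boundary; see also [O, §4.3]. We need bases that allow endpoints, closed surfaces and arbitrary $t$, together with control of length. We construct them in §§3–5. The construction uses the idea of shortening curves in discs [HS] and the integration method of Kalfagianni and Lin [KL].

## 2. The state sum

Use the parameters of Theorem C. The rule below is modelled on the block form of the orthogonal $R$-matrix.

Label each edge of an unoriented diagram $D$ either with an orientation or as *neutral*. A circle without crossings counts as an edge. A half-edge at a crossing has *charge* $+1$, $-1$ or $0$ according as it is outgoing, incoming or neutral. We require the four charges at each crossing to sum to zero. Let $s$ be the sum of the charges of the two half-edges of the overstrand.

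A *state* is such a labelling, together with the following choices and restrictions at each crossing.

- The value $s<0$ is forbidden.
- If $s=0$, keep the crossing, with weight $1$. Both labels continue straight through it.
- If $s>0$, choose a smoothing compatible with the labels. Its weight is $z$ for $A$ and $-z$ for $B$.

A state $\sigma$ produces an oriented diagram $D_\sigma^{\rm or}$ and a neutral diagram $D_\sigma^{\rm ne}$. Crossings between the two are forgotten. Set
$$\widetilde J(D)=\sum_\sigma \operatorname{wt}(\sigma)\,D_\sigma^{\rm or}\otimes D_\sigma^{\rm ne},$$
where $\operatorname{wt}(\sigma)$ is the product of the weights.

The map $J$ of Theorem A is the sum over states with no neutral edges. These use Jaeger's six local resolutions, and his factor $(q/a)^{\operatorname{rot}}$ is absorbed into the definition of $H$. Applying the rule to the rigid vertex $qD_A+q^{-1}D_B-D$ gives the state sum of [VW, §3.2].

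**Proposition 1.** *The map $\widetilde J$ is well defined and is compatible with gluing, stacking of links and orientation-preserving diffeomorphisms.*

*Proof.* The rule is local and intrinsic. It therefore suffices to check each relation in a disc, with fixed labels on the boundary.

*Skein relation.* Switching a crossing negates $s$ and exchanges $A$ with $B$. If $s\neq0$, exactly one of $D,D^\times$ can contribute, and the contribution to $D-D^\times$ is that of $z(D_A-D_B)$.

Suppose $s=0$. For two oriented strands the required identity is the HOMFLYPT relation. For two neutral strands it is the Kauffman relation. For one strand of each kind, the two crossings contribute equally and neither smoothing is compatible.

*Circle.* The three states give $dt+dt^{-1}+\delta_0=\delta$.

*Curl.* Traverse a curl of sign $e$ so that its crossing is first met as an overpass. Its loop then has rotation $-e$. Record labels as $1,0,-1$ relative to this direction. The two external edges have a common label $i$. If the loop has label $j$, then $s=j-i$.

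The smoothing that splits off a circle has weight $ez$ and is compatible with every $j$. The other has weight $-ez$ and is compatible exactly when $j=-i$. The total coefficients are therefore
$$\begin{array}{ll}
i=1:& (a/t)^e,\\
i=0:& r_0^e+ez\,dt^{-e},\\
i=-1:& (at)^e+ez\,(dt^{-e}+\delta_0-1).
\end{array}$$
All three equal $r^e$, because $ez\,dt^{-e}=r^e-r_0^e$ and $ez(\delta_0-1)=r_0^e-r_0^{-e}$.

*R2 and R3.* Call the difference between the state sums of the two sides of a move its *defect*. We first show that the defect vanishes if it is independent of the height order of the strands.

Fix boundary labels. Let $o_i$ be the net outflow from the disc at the two ends of strand $i$. In any state, $o_i$ is the sum of $s$ over the overpasses of that strand, minus the sum over its underpasses. Thus $\sum o_i=0$, and $o_i\geq0$ for the top strand.

If some $o_i<0$, choose a height order with strand $i$ on top. Then neither side has a state. Otherwise we may assume that all $o_i$ vanish. Working down from the top strand, we get $s=0$ at every crossing. Each side then has one state, and the two agree by isotopy or by the same move in the target.

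It remains to prove independence of the height order. For R2, let $X$ be the crossing whose $A$-smoothing is the identity, and let $E$ be the cup–cap. The relations already checked give $X^\times=X-z(1-E)$ and $XE=EX=r^{-1}E$. So $XX^\times$ and $X^\times X$ have the same state sum. This proves invariance under R2.

For R3, exchange two strands that are adjacent in height. This switches one crossing on each side. The third strand lies above both or below both, so the corresponding smoothings of the two sides are related by isotopy and R2 moves. By the skein relation, the defect is unchanged. This proves invariance under R3.

*Stacking.* Let a link diagram $D_1$ lie above $D_2$. The charges of all half-edges of $D_1$ sum to zero, and each self-crossing contributes zero. So the values $s\ge0$ at the crossings between $D_1$ and $D_2$ sum to zero, and all vanish. Hence $\widetilde J(D_1D_2)=\widetilde J(D_1)\widetilde J(D_2)$. ∎

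## 3. Spanning sets adapted to length

From now on $\Sigma\ne S^2$. This section applies to both $K$ and $H$, with arbitrary parameters. In $H$, "smoothing" means oriented smoothing.

### 3.1. Geodesics and types

Give $\Sigma$ a flat metric if it is a torus. Otherwise give it a hyperbolic metric with strictly convex, possibly empty, boundary. We use the following standard facts.

- Every homotopy class of arcs with fixed endpoints, and every nontrivial free homotopy class of loops, contains a geodesic.
- This geodesic is unique, up to translation on the torus. The shortest curves in the class are exactly its geodesics.
- Only finitely many classes have length below a given bound.

Let $\mathcal G$ be the countable set of geodesic arcs joining distinct points of $P$ and of primitive closed geodesics. On the torus, take one geodesic in each parallel family. Choose a *positive direction* on each $\gamma\in\mathcal G$. Every oriented arc, and every essential oriented loop, is homotopic to a unique $\gamma^k$ with $k\ne0$; for arcs, $k=\pm1$. Call the class positive or negative according to the sign of $k$.

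The *type* $[D]$ of an oriented diagram is the multiset of the classes of its components, omitting null-homotopic loops. For a type $\alpha$, put
$$L(\alpha)=\sum_{\gamma^k\in\alpha}|k|\operatorname{len}\gamma,\qquad L_+(\alpha)=\sum_{\gamma^k\in\alpha,\ k>0}k\operatorname{len}\gamma .$$
Then $L([D])\le\operatorname{len}D$. We identify types of unoriented diagrams with *positive* types, meaning those whose members are all positive.

### 3.2. Standard diagrams

Order the components of a diagram. On each, choose a direction of travel and a starting point, which for an arc is its initial endpoint. The diagram is *descending* if every crossing is first met as an overpass.

Such a diagram lifts to $\Sigma\times[0,1]$ with each component in its own layer and with height strictly decreasing along each component. A closed component is completed by a vertical segment above its starting point. Consequently the following deformations of one component, keeping the diagram descending, lift to isotopies:

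- any homotopy of an arc relative to its endpoints;
- any homotopy of a loop during which the loop passes through its starting point only at its start and end. The starting point may move.

Such deformations change the skein class only by a unit, arising from curls. Also, a closed component contained in a disc is a split unknot. It can be removed at the cost of a scalar.

For each closed $\gamma\in\mathcal G$, choose a simple point $p_\gamma$ of $\gamma$ lying on no other member of $\mathcal G$. Let $N_\gamma\to\Sigma$ be an immersed tubular annulus around $\gamma$, and let $\tau_\gamma$ be its normal fibre through $p_\gamma$. Take the annulus so thin that each point of the image of $\tau_\gamma$ has just one preimage in $N_\gamma$.

Fix any total order on the classes $\gamma^k$. A diagram is *standard* if:

1. it has no null-homotopic loops;
2. it is descending, with its components in the fixed order and each travelled in the positive direction, whatever its orientation;
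3. each loop of class $\gamma^k$ is the image of a loop winding $k$ times around the interior of $N_\gamma$, and starts at its leftmost intersection with $\tau_\gamma$.

Small generic perturbations of geodesics give standard diagrams of every type.

**Lemma 2.** *Two standard diagrams of the same type are equal up to a unit.*

*Proof.* For arcs this was observed above. For a loop, drag its starting point along $\tau_\gamma$ to the left boundary of $N_\gamma$. By condition 3, the point meets no other part of the loop on the way.

We now have two loops in $N_\gamma$ with the same winding number, based at the same boundary point and otherwise interior. The linear homotopy in the universal cover of $N_\gamma$ joins them without passing through that point. The same holds after projecting to $\Sigma$, since the point has a unique preimage. ∎

Choose a standard diagram $b_\alpha$ of each type $\alpha$. Let $F_\ell$ be the span of all diagrams of length less than $\ell$.

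**Lemma 3.** *For every $\ell\ge0$ there is $\varepsilon>0$ with the following property. If $\operatorname{len}D<\ell+\varepsilon$, then*
$$D\in F_\ell+\sum_{D'}R\,b_{[D']},$$
*where $D'$ runs over the diagrams obtained by smoothing some, possibly none, of the crossings of $D$.*

*Proof.* Choose $\rho>0$ so small that closed balls of radius $\rho$ are convex discs lifting isometrically to the universal cover. The *excess* of a subarc is its length minus the distance between its endpoints.

There is $\varepsilon\in(0,1)$ such that:

> $(*)$ If a loop has length in $[\rho,\ell+1]$ and all its subarcs of length at most $\rho$ have excess at most $\varepsilon$, then it is the image of an essential loop in the interior of some $N_\gamma$, up to translation on the torus.

Indeed, suppose there are counterexamples with $\varepsilon\to0$, and parametrise them at constant speed. By Arzelà–Ascoli, a subsequence converges uniformly, with convergent lengths. The limit is nonconstant and locally distance-minimising, so it is a closed geodesic. The late terms of the subsequence then lift to its tubular annulus, a contradiction.

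Fix this $\varepsilon$ and induct on the number of crossings of $D$. A smoothing can be performed keeping the length below $\ell+\varepsilon$. By the skein relation and the induction hypothesis, we may therefore switch crossings freely. So we may assume that $D$ is descending for whichever order, directions and starting points we like.

Suppose first that some subarc of length at most $\rho$ has excess greater than $\varepsilon$. It lies in a ball $V$ of radius $\rho$. If its component is a loop contained in $V$, remove that component. Otherwise replace the subarc by a generic approximation to its geodesic chord. This is an allowed deformation, provided that for a loop we choose the starting point outside $V$. In both cases the length drops by more than $\varepsilon$, so $D\in F_\ell$.

Suppose now that there is no such subarc. Remove the loops of length less than $\rho$. By $(*)$, the remaining loops lie in tubular annuli. After a small perturbation, choose the order, directions and starting points required of a standard diagram. On the torus, also translate each component within its layer. By Lemma 2, $D$ is a multiple of $b_{[D]}$. ∎

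**Corollary 4.** *$F_\ell$ is contained in the span of the $b_\alpha$ with $L(\alpha)<\ell$. In particular, the $b_\alpha$ span the skein module.*

*Proof.* We have $F_0=0$ and $F_\ell=\bigcup_{\ell'<\ell}F_{\ell'}$ for $\ell>0$. So the assertion holds at $\ell$ if it holds at all smaller values. If it holds at $\ell$, then Lemma 3 gives it on $[\ell,\ell+\varepsilon]$, because $L([D'])\le\operatorname{len}D$. Considering the infimum of the values at which it fails, we see that it never fails. ∎

## 4. Linear independence in $H$

**Proposition 5.** *The $b_\alpha$ form a basis of $H_{a,d,t}(\Sigma,P)$.*

*Proof.* By base change and Corollary 4, it suffices to prove independence over
$$\Lambda=\mathbb Z[a^{\pm1},t^{\pm1},z,d]/(zd-a+a^{-1}).$$
This ring is free on $1,a$ over $\mathbb Z[t^{\pm1},z,d]$. It therefore embeds in $S=\mathbb Q[d,t^{\pm1}][[z]]$ by
$$a\mapsto zd/2+\sqrt{1+z^2d^2/4}.$$
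In $S$ we have $a\equiv1\pmod z$.

**Step 1: rotation numbers.** We define an integer $\operatorname{rot}D$ that is unchanged by isotopy, R2, R3 and crossing changes, and increases by $\eta$ when a curl or trivial circle of rotation $\eta$ is added.

If $\Sigma$ has boundary or is a torus, choose a nowhere-zero vector field tangent to the boundary at $P$. Let $\operatorname{rot}D$ be the signed number of times the tangent to $D$ passes through the direction of the field. This number is also unchanged by oriented smoothing.

If $\Sigma$ is closed and hyperbolic, put
$$\operatorname{rot}D=\frac1{2\pi}\Big(\int_Dk_g\,ds-\operatorname{Ar}D\Big).$$
Here $k_g$ is geodesic curvature. The term $\operatorname{Ar}D$ is the signed area swept by a homotopy from the geodesic or constant representatives to $D$, oriented so that $D$ appears positively in its boundary. It is independent of the homotopy, since every map from a torus to $\Sigma$ has degree zero. The Gauss–Bonnet formula gives the stated properties. Integrality follows by deforming $D$ to geodesics and small circles.

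Let $T_\bullet$ be an oriented singular tangle in $\Sigma\times[0,1]$ with one transverse double point. Write $T_+,T_-,T_0$ for its resolutions. Choose a diagram of it, and set
$$m(T_\bullet)=\operatorname{rot}D_0-\operatorname{rot}D_\pm .$$
This is an isotopy invariant of $T_\bullet$. In the first case it is zero. In the second it is $(\operatorname{Ar}D_\pm-\operatorname{Ar}D_0)/2\pi$, with the corners of $D_0$ left unrounded, and the two curve systems sweep the same area when $T_\bullet$ moves.

**Step 2: the invariant to be constructed.** Let $T_\alpha$ be the layered tangle of $b_\alpha$, and let $O$ denote a split unknot. Given arbitrary $c_\alpha\in S$, we construct an $S$-valued isotopy invariant $I$ of unframed oriented tangles satisfying
$$aI(T_+)-a^{-1}I(T_-)=zt^{m}I(T_0),\tag{1}$$
$$I(T\sqcup O)=d\,I(T),\qquad I(T_\alpha)=c_\alpha,\tag{2}$$
where $m=m(T_\bullet)$.

Then $D\mapsto a^{\operatorname{writhe}D}\,t^{\operatorname{rot}D}I(D)$ respects the relations of $H$, and sends $b_\alpha$ to a unit times $c_\alpha$. This will prove independence.

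We construct compatible solutions $I_n$ modulo $z^n$, starting from the trivial case $n=0$. Given $I_n$, put
$$\Phi(T_\bullet)=(1-a)I_n(T_+)-(1-a^{-1})I_n(T_-)+zt^mI_n(T_0).\tag{3}$$
All three coefficients are divisible by $z$, so $\Phi$ is well defined modulo $z^{n+1}$. We seek $I_{n+1}$ with
$$I_{n+1}(T_+)-I_{n+1}(T_-)=\Phi(T_\bullet).$$

**Step 3: contractible loops.** Fix an oriented compact $1$-manifold with boundary $P$. Let $\mathcal X$ be the space of its smooth proper maps to $\Sigma\times(0,1)$ that are fixed near the endpoints.

We use the usual general position description of $\mathcal X$, as in [KL]. A generic path consists of embeddings, apart from finitely many crossing changes. In a generic disc, the non-embeddings form a finite graph whose edges correspond to maps with one transverse double point. Its interior vertices are four-valent, where there are two double points, or one-valent, where a small singular kink shrinks to a point.

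To a generic path assign the signed sum of $\Phi$ over its crossing changes. We claim that this sum vanishes around each interior vertex.

At a kink, $T_+=T_-=T$, $T_0=T\sqcup O$ and $m=0$. Thus
$$\Phi=(a^{-1}-a+zd)I_n(T)=0.$$

At two double points, we need
$$\Phi(T_{\bullet+})-\Phi(T_{\bullet-})=\Phi(T_{+\bullet})-\Phi(T_{-\bullet}).$$
Expand the left side by (3), and then apply (1) for $I_n$ at the second double point. This is valid modulo $z^{n+1}$, because the coefficients in (3) are divisible by $z$. The result is the nine-term sum obtained by applying the rule (3) at both double points. It is symmetric in the two points, since the exponent of $t$ in each term is the total change in $\operatorname{rot}$. This proves the claim.

The signed sum therefore defines a homomorphism from the fundamental group of each component of $\mathcal X$ to the torsion-free group $S/z^{n+1}$.

**Step 4: all loops.** Take a layered tangle $T_\alpha\sqcup O^{\sqcup j}$ as base point. Since $\Sigma$ is aspherical, the fundamental group is the product, over the closed components, of the centralisers of their classes $g\in\pi_1\Sigma$. The arcs contribute nothing.

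In each factor, a subgroup of finite index is represented by isotopies of that component within its own layer:

- If $g=1$, move the small unknot around an arbitrary loop.
- If $\Sigma$ is a torus, use translations.
- Otherwise the centraliser of $g\neq1$ is infinite cyclic, and rotating the parametrisation represents $g$.

These loops contain no crossing changes. As the target is torsion-free, the homomorphism is zero.

**Step 5: conclusion.** Assign the value $d^jc_\alpha$ to the base point, and define $I_{n+1}$ by summing $\Phi$ along paths.

A permutation of homotopic closed components preserves all jumps, so it changes $I_{n+1}$ by a constant. These constants form a homomorphism from a finite group to $S/z^{n+1}$, and hence vanish. Thus $I_{n+1}$ is an invariant of unparametrised tangles.

Modulo $z^n$, it has the same jumps and base values as $I_n$. So it reduces to $I_n$, and (3) gives (1). Finally, $I_{n+1}(T\sqcup O)-d\,I_{n+1}(T)$ vanishes at the base points, and has zero jumps by (2) for $I_n$. This gives (2). Passing to the limit yields $I$. ∎

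## 5. Triangularity: proof of Theorems A and C

Fix $\varphi$ as in Theorem C. Choose the order of §3.2 so that the negative closed classes come last. Write $\mu\prec\nu$ if
$$(L(\mu),L_+(\mu))<(L(\nu),L_+(\nu))$$
in the lexicographic order. Each type has finitely many predecessors.

**Proposition 6.** *Let $\alpha$ be a positive type with endpoint set $P$, and let $\beta$ be a multiset of negative closed classes. Then*
$$J_\varphi(b_\alpha)\,b_\beta\ \in\ R^\times b_{\alpha\cup\beta}+\sum_{\mu\prec\alpha\cup\beta}R\,b_\mu .$$

*Proof.* Put $\ell=L(\alpha\cup\beta)$, and take $\varepsilon$ from Lemma 3.

Let $\Gamma$ be the union of the geodesics occurring in $\alpha\cup\beta$. It is a finite graph. Its vertices are the multiple points, the points of $P$, and one auxiliary point other than $p_\gamma$ on each closed $\gamma$. Every edge $E$ has a positive direction. If $\alpha\cup\beta$ runs over $E$ a total of $n_E$ times, then
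$$\ell=\sum_En_E\operatorname{len}E.$$

Let $U$ be a thin neighbourhood of $\Gamma$, made of vertex discs and edge bands. Choose a transverse segment $\tau_E$ across each band. If $p_\gamma\in E$, take $\tau_E\subset\tau_\gamma$.

A sufficiently small generic perturbation of the geodesics gives a standard diagram $D=D_\alpha D_\beta$ of type $\alpha\cup\beta$ such that:

- $D\subset U$ and $\operatorname{len}D<\ell+\varepsilon$;
- $D$ crosses each $\tau_E$ in exactly $n_E$ points, none of them a crossing of $D$;
- each arc reaches its first segment $\tau_E$ before meeting any crossing.

Call the points of $D$ on the segments $\tau_E$ *checkpoints*. The starting point of each loop is a checkpoint. By Lemma 2, it suffices to expand $J_\varphi(D_\alpha)D_\beta$, where $D_\alpha$ is regarded as unoriented.

Let $\sigma_+$ be the state that orients all of $D_\alpha$ positively and keeps every crossing. It contributes $D$, which is a unit times $b_{\alpha\cup\beta}$.

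*Claim: $\sigma_+$ is the only state that is positively oriented at every checkpoint of $D_\alpha$.*

In such a state, every component starts with the positive label. Travel through the diagram in its descending order, and suppose that all crossings met so far have $s=0$. Then the current label is positive. At a new crossing we arrive on the overstrand, along a half-edge of charge $-1$. Thus $s\le0$, which forces $s=0$. The claim follows by induction.

Now let $\sigma\ne\sigma_+$ be a state with no neutral endpoints. It contributes a multiple of $(D_\alpha)^{\rm or}_\sigma D_\beta$, a diagram that can be drawn with length less than $\ell+\varepsilon$. By Lemma 3 and Corollary 4, it suffices to show that $[D']\prec\alpha\cup\beta$ for every smoothing $D'$ of this diagram.

The diagram $D'$ lies in $U$ and passes through a subset of the checkpoints, once each. Collapsing $U$ onto $\Gamma$ deforms it into a system of edge paths. These traverse $E$ once for each checkpoint of $D'$ on $\tau_E$, in the corresponding direction. Hence $L([D'])\le\ell$.

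If equality holds, then every checkpoint is used and all the nonconstant paths are geodesics. In that case
$$L_+([D'])=\sum_E\operatorname{len}E\cdot\#\{\text{positively oriented checkpoints of }D'\text{ on }\tau_E\}.$$
All checkpoints of $D_\beta$ are negatively oriented. By the claim, so is at least one checkpoint of $D_\alpha$. Therefore $L_+([D'])<L(\alpha)=L_+(\alpha\cup\beta)$, as required. ∎

*Proof of Theorems A and C.* A type $\mu$ with no negative arcs is uniquely of the form $\alpha\cup\beta$ above. For such a type put $b'_\mu=J_\varphi(b_\alpha)b_\beta$. For the other types put $b'_\mu=b_\mu$. By Propositions 5 and 6, the $b'_\mu$ form a basis of $H(\Sigma,P)$.

Taking $\beta=\emptyset$, we see that $J_\varphi$ sends the spanning family $(b_\alpha)$ of $K(\Sigma,P)$ to part of a basis. So this family is itself a basis, and $J_\varphi$ is injective with free cokernel.

If $P=\emptyset$ and $\varphi$ is multiplicative, then $J_\varphi$ is an algebra homomorphism. The basis $(b'_\mu)$ shows that the $b_\beta$ form a basis of $H(\Sigma)$ as a left $K(\Sigma)$-module. This basis contains $b_\emptyset=1$. For the right module structure, put the negative closed classes first and apply the same proof to $b_\beta J_\varphi(b_\alpha)$. Together with Proposition 1, this proves Theorem A and the assertions about $J_\varphi$.

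To deduce that $\widetilde J$ is split injective, it remains to show that a functional $\varphi$ always exists. The universal Kauffman coefficient ring
$$\mathbb Z[r^{\pm1},z,\delta]/\big(z(\delta-1)-r+r^{-1}\big)$$
is free on $1,r$ over $\mathbb Z[z,\delta]$. It therefore embeds in $\mathbb Z[r^{\pm1},z^{\pm1}]$, and then in $\mathbb Q(a,q)$ by $r=a^2/q$ and $z=q-q^{-1}$.

The $b_\alpha$ span over the universal ring, and we have just shown that they are independent over this field. By base change, **they form a basis of $K_{r,\delta}(\Sigma,P)$ for all rings and all parameters.** We may thus take $\varphi$ to be the coefficient of the empty diagram. ∎

## 6. The image: proof of Theorem B

Let $\Sigma$ be a disc, and use the parameters of Theorem A. Put
$$a'=a/q,\qquad t'=1/a,\qquad d'=dq-a=dq^{-1}-a^{-1}.$$
Then $zd'=a'-a'^{-1}$. We define
$$\partial_{ij}:H_{a,d,t}(\Sigma,P)\longrightarrow H_{a',d',t'}(\Sigma,P\setminus\{i,j\})$$
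as a special case of the composition product [J, T].

Colour each edge of an oriented diagram black or red. Give an outgoing half-edge charge $2$ if it is black and $1$ if it is red. Give incoming half-edges the opposite charges. Define $s$ as in §2. At each crossing, require total charge zero and $s\ge0$.

At a crossing of sign $e$, proceed as follows.

- If $s>0$, take the oriented smoothing, with weight $ez$.
- If $s=0$, keep the crossing. Its weight is $q^e$ if both strands are red, and $1$ otherwise.

Finally, erase all red strands. The element $\partial_{ij}D$ is the weighted sum of the resulting black diagrams, over the colourings whose only red ends are one entering the disc at $i$ and one leaving it at $j$.

**Lemma 7.** *The operator $\partial_{ij}$ is well defined.*

*Proof.* We follow Proposition 1, checking each relation locally with fixed boundary colours.

For the skein relation with $s\neq0$, exactly one of $D_+,D_-$ contributes, and the difference is $zD_0$. For $s=0$, the identity is the skein relation for two black strands, $q-q^{-1}=z$ for two red strands, and $0=0$ for mixed strands.

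A circle contributes $d't'^{\eta}+1=dt^\eta$.

A curl of sign $e$ contributes the following coefficients:

| | black external edges | red external edges | common value |
|---|---|---|---|
| $\eta=-e$ | $(a'/t')^e$ | $q^e+ez\,d't'^{-e}$ | $(a/t)^e$ |
| $\eta=e$ | $(a't')^e+ez$ | $q^e$ | $(at)^e$ |

The two height orders of an R2 bigon differ by $z(D_{0-}-D_{-0})$, where the subscripts refer to its two crossings. For parallel strands, these two diagrams are isotopic. For antiparallel strands, they are the same cup–cap with one curl, and the curls have the same sign and rotation. So the R2 defect is independent of the height order.

The outflow argument of Proposition 1 now proves invariance under R2. The argument given there for R3 then applies unchanged. ∎

*The image satisfies the equations.* Let $D$ be unoriented. Combining the two state sums expresses $\partial_{ij}J(D)$ as a sum over labellings of the edges of $D$ by both an orientation and a colour.

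With the charges $\pm1,\pm2$, the combined rule is again that of §2. We keep a crossing if $s=0$, and take a compatible smoothing, with weight $z$ for $A$ or $-z$ for $B$, if $s>0$. Indeed, the smoothings with both over half-edges outgoing come from $J$. Those with one incoming and one outgoing come from $\partial_{ij}$. In addition, each kept red–red crossing has weight $q^e$.

If all four half-edges at a crossing are red and $s>0$, then both smoothings are compatible. Their contributions cancel, since the red strands are erased. We may therefore discard all states containing such a crossing.

In each remaining state, reverse the orientation of every red edge. This preserves the signs of the kept red–red crossings. At a smoothing with one red arc and one black arc, the sign of $s=\pm2\pm1$ is determined by the black arc, so it is also preserved. We obtain a bijection between the states for $\partial_{ij}J(D)$ and those for $\partial_{ji}J(D)$. It preserves weights and black diagrams. Hence $\partial_{ij}J=\partial_{ji}J$.

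*The equations imply membership in the image.* In a disc, types are oriented perfect matchings $\mu$ of $P$. Let $\operatorname{cr}\mu$ be the number of interlacing pairs of arcs. Every diagram of type $\mu$ has at least $\operatorname{cr}\mu$ crossings, and we may choose $b_\mu$ with exactly that many. Use the same positive directions and the same order of arcs for all subsets of $P$.

Every diagram $D$ in a disc is a linear combination of the $b_{[D']}$, with $D'$ a smoothing of $D$. This follows by induction on the number of crossings, since a diagram that is descending for the chosen order and directions is a multiple of $b_{[D]}$.

Suppose that $h=\sum c_\mu b_\mu$ satisfies the equations. By Proposition 6, $J$ followed by projection onto the span of the positive types is an isomorphism. Subtracting an element of $\operatorname{im}J$, we may assume that $c_\mu=0$ for all positive $\mu$. We show that then $h=0$.

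Otherwise, choose $\mu$ with $c_\mu\neq0$ and $\operatorname{cr}\mu$ maximal. Among such types, choose one with the fewest negative arcs. It has a negative arc $i\to j$. Let $\nu$ be obtained from $\mu$ by deleting this arc, and $\bar\mu$ by reversing it. By our choice, $c_{\bar\mu}=0$.

Suppose that $c_\lambda\ne0$ and that a term of $\partial_{ij}b_\lambda$ contributes to the coefficient of $b_\nu$. Restoring its red strands gives a smoothing of $b_\lambda$ of type $\mu$. This smoothing has at least $\operatorname{cr}\mu$ crossings, while $b_\lambda$ has $\operatorname{cr}\lambda\le\operatorname{cr}\mu$. So no crossing was smoothed, and $\lambda=\mu$.

The only such term colours precisely the arc $i\to j$ red, and it equals a unit times $b_\nu$. Thus the coefficient of $b_\nu$ in $\partial_{ij}h$ is a unit times $c_\mu$, which is nonzero. By the same argument, its coefficient in $\partial_{ji}h$ is a unit times $c_{\bar\mu}=0$. This contradicts $\partial_{ij}h=\partial_{ji}h$, and proves Theorem B. ∎
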